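\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\capp}{\operatorname{cap}_p}

\title[A short proof of BBM obstacle homogenization]
{A short proof of obstacle homogenization\\ in the
Bourgain--Brezis--Mironescu regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Focardi has computed the $\Gamma$-limit of normalized Gagliardo energies
with many small, possibly aperiodic, obstacles, when the order of
differentiability tends to one while the obstacles shrink. We give a short
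proof which covers both of his critical scalings at once. It uses no
joining lemma, no fractional capacity, and no result on fractional Sobolev
spaces that is not proved here.
\end{abstract}

\maketitle

\section{Introduction}

Let $U\subset\Rn$ be a bounded, connected Lipschitz open set, and let
$1<p<n$. Bourgain, Brezis and Mironescu \cite{BBM} (BBM in what follows)
showed that, as $s\uparrow1$, the energies
\[
 \E_s(u;U):=(1-s)\int_U\int_U\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dy\,dx
\]
tend to $K_{n,p}\int_U|\nabla u|^p\,dx$, with $K_{n,p}$ as in
\eqref{e:K}. Ponce \cite{PonceGamma} proved the corresponding
$\Gamma$-convergence.

A second classical limit occurs when the competitors must vanish on many
small obstacles. At a critical obstacle size the Dirichlet energy acquires
a zero-order capacitary term; see Marchenko and Khruslov \cite{MK}, Rauch
and Taylor \cite{RT}, and Cioranescu and Murat \cite{CM}. Ansini and
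Braides \cite{AB} gave a variational proof based on a joining lemma, and
Focardi \cite{F10} carried their method over to fractional energies of
fixed order. In the recent paper \cite{F26}, Focardi takes the two limits
simultaneously. Our purpose is to simplify the proof of his result; we know
of no earlier proof other than his.

\subsection{Overview of the main result}
Consider first the periodic case. Let $s_j\to1$ and $\eps_j\to0$, and
restrict $\E_{s_j}(\cdot\,;U)$ to the functions which vanish on
$\eps_j\mathbb Z^n+\lambda_jT$, where $T\subset B_1$ is open and nonempty.
If $\lambda_j^{n-s_jp}\eps_j^{-n}\to\kappa<\infty$, then the
$\Gamma$-limit in $L^p(U)$ is
\[
 K_{n,p}\int_U|\nabla u|^p\,dx+\kappa K_{n,p}\capp(T)\int_U|u|^p\,dx,
 \qquad u\in W^{1,p}(U).
\]
Theorem~\ref{t:main} is the aperiodic form of this statement. It contains
the two main results of \cite{F26}, Theorems~5.1 and~5.5 there, together
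with their compactness assertions (Corollary~\ref{c:Focardi}). Its
hypotheses are slightly weaker, since the centres need not be relatively
dense and $T$ need only be measurable. We do not discuss the variants for
thin obstacles, other kernels and boundary conditions at the end of
\cite{F26}.

\subsection{Key steps of the proof}
In \cite{F26} a sequence of bounded energy is modified twice. It is made
constant on annuli chosen by an averaging argument, and the enclosed balls
are then filled. The constant values allow a comparison with relative
fractional capacities, whose limits come from a separate
$\Gamma$-convergence theorem in homogeneous spaces.

Here the sequence is never modified. We surround the obstacles by balls of
radius $\sqrt{\lambda_j\eps_j}$, split the domain of integration
accordingly, and use two facts.
\begin{enumerate}
\item The BBM lower bound is unaffected by the removal of sets of vanishing
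measure (Lemma~\ref{l:bulk}). So the full gradient term is found outside
the balls, and no filling is needed.
\item A function which vanishes on $T$ and has \emph{mean} $m$ on a large
ball has energy at least $(K_{n,p}\capp(T)-o(1))|m|^p$ in that ball
(Lemma~\ref{l:cap}). So no boundary values have to be prescribed, and no
joining is needed.
\end{enumerate}
The second fact follows from the first and a Poincar\'e inequality. For the
upper bound we multiply a smooth function by rescaled copies of one fixed
profile, and treat interior and boundary obstacles alike.

The ingredients have precedents. Subtracting cell means and blowing up at a
hole, with the Sobolev--Poincar\'e inequality controlling the behaviour at
infinity, is how the unfolding method treats local periodic problems
\cite{CDGO}. Recovery sequences in product form go back to \cite{CM}.
Without exceptional sets, Lemma~\ref{l:bulk} is Ponce's lower bound
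\cite{PonceGamma}. Our proof of it uses weak limits of nonlocal gradients,
as in \cite{MS}, and is close to the duality argument of Fern\'andez Bonder
and Salort \cite[Section~3.2]{FBS}. Poincar\'e inequalities with the factor
$1-s$ are due to \cite{BBM2,PoncePoincare}, and the doubling property by
which we prove one is used in \cite{BBM} and \cite[Lemma~2.1]{FBS}. That
Lipschitz functions carry little energy on small sets is noted in
\cite[Section~2.1]{BMS} and \cite[Section~1.3]{F26}. Our contribution is to
combine these ideas so that the constructions of \cite{F10,F26} become
unnecessary.

\subsection{Outline of the paper}
Section~\ref{s:prelim} fixes the notation and proves two known estimates.
Section~\ref{s:lower} establishes facts (1) and (2), and
Section~\ref{s:main} states and proves the theorem. The appendix contains a
compactness lemma, needed only for equicoercivity.

\section{Preliminaries and uniform estimates as
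\texorpdfstring{$s\uparrow1$}{s tends to 1}}\label{s:prelim}

\subsection{Notation}
Throughout, $1<p<n$, $p^*=np/(n-p)$, and $(s_j)\subset(0,1)$ tends to $1$.
We write $|A|$ for Lebesgue measure, $(u)_A$ for the mean of $u$ on $A$,
$B_r(z)$ for open balls, $B_r=B_r(0)$, and $\omega_n=|B_1|$. Constants $C$
never depend on $j$ or $s$. We put
\[
 \E_s(u;A,B):=(1-s)\int_A\int_B\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dy\,dx
 \in[0,\infty],
\]
and abbreviate $\E_s(u;A):=\E_s(u;A,A)$ and $\E_j:=\E_{s_j}$. A change of
variables gives
\begin{equation}\label{e:scaling}
 \E_s(u;z+\lambda A)=\lambda^{n-sp}\,\E_s\bigl(u(z+\lambda\,\cdot\,);A\bigr).
\end{equation}
The constant $K=K_{n,p}$ is defined by
\begin{equation}\label{e:K}
 \int_{\Sph}|\sigma\cdot\xi|^p\,d\sigma=pK|\xi|^p,\qquad\xi\in\Rn,
\end{equation}
where $d\sigma$ is surface measure.

Fix a measurable set $T\subset B_1$ with $|T|>0$. Its capacity is
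\begin{equation}\label{e:cap}
 \capp(T):=\inf\Bigl\{\int_{\Rn}|\nabla\varphi|^p\,dx:\
 \varphi\in L^{p^*}(\Rn),\ \nabla\varphi\in L^p,\
 \varphi\ge1\text{ a.e. on }T\Bigr\}.
\end{equation}
The infimum is unchanged if we also require that $0\le\varphi\le1$ and that
$\varphi$ have compact support. Indeed, one can truncate and multiply by
$\eta(\cdot/R)$, where $\eta\in C_c^\infty(\Rn;[0,1])$ equals $1$ on $B_1$;
by H\"older's inequality
$\|\varphi\nabla(\eta(\cdot/R))\|_{L^p}
\le C\|\varphi\|_{L^{p^*}(\Rn\setminus B_R)}\to0$ as $R\to\infty$.
The Sobolev inequality then gives $\capp(T)>0$.

We use two further textbook facts \cite[Chapter~4]{EG}. The restrictions of
functions in $C_c^\infty(\Rn)$ are dense in $W^{1,p}(U)$, and for all $R>0$
and $v\in W^{1,p}(B_R)$
\begin{equation}\label{e:SP}
 \|v-(v)_{B_R}\|_{L^{p^*}(B_R)}\le C(n,p)\|\nabla v\|_{L^p(B_R)}.
\end{equation}

\subsection{Uniform estimates}

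\begin{lemma}\label{l:poincare}
Let $s\in(0,1)$, let $A$ be a bounded convex open set of diameter $d$, and
let $v\in L^p(A)$. Then
\begin{equation}\label{e:poincare}
 \int_A|v-(v)_A|^p\,dx\le\frac{2p\,d^{\,n+sp}}{|A|}\,\E_s(v;A).
\end{equation}
Consequently, if $0<r\le R$ and $v\in L^p(B_R(z))$, then
\begin{equation}\label{e:means}
 |(v)_{B_r(z)}-(v)_{B_R(z)}|^p\le C(n,p)\,r^{sp-n}\,\E_s(v;B_R(z)).
\end{equation}
\end{lemma}

\begin{proof}
Assume $\E_s(v;A)<\infty$ and set
\[
 w(h):=\int_{A\cap(A-h)}|v(x+h)-v(x)|^p\,dx,\qquad
 I(t):=\int_{|h|<t}\frac{w(h)}{|h|^{n+sp}}\,dh.
\]
Since $A$ is convex, $w(2h)\le2^pw(h)$, and so $I(t)\le2^{p(1-s)}I(t/2)$.
Therefore
\[
 I(t)-I(t/2)\le(1-2^{-p(1-s)})I(t)\le p(1-s)I(t)\le p\,\E_s(v;A).
\]
Splitting $\{|h|<d\}$ into dyadic shells, we get
\[
 \int_A\int_A|v(x)-v(y)|^p\,dy\,dx=\int_{|h|<d}w(h)\,dh
 \le\sum_{k\ge0}(2^{-k}d)^{n+sp}\,p\,\E_s(v;A),
\]
and \eqref{e:poincare} follows from Jensen's inequality.

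For \eqref{e:means}, take $z=0$ and $r_k:=\min\{2^kr,R\}$. If $r_k<R$, then
Jensen's inequality on $B_{r_k}$ and \eqref{e:poincare} on $B_{r_{k+1}}$
give
\[
 |(v)_{B_{r_k}}-(v)_{B_{r_{k+1}}}|\le C(2^kr)^{s-n/p}\,\E_s(v;B_R)^{1/p}.
\]
Now sum over $k$, using $s-n/p\le1-n/p<0$.
\end{proof}

The next lemma is the easy half of the BBM formula.

\begin{lemma}\label{l:upper}
If $\varphi\in W^{1,p}(\Rn)$ and $A\subseteq\Rn$ is open, then
\[
 \limsup_j\E_j(\varphi;A)\le K\int_{\overline A}|\nabla\varphi|^p\,dx.
\]
\end{lemma}

\begin{proof}
Fix $\delta>0$. The integral $\int_A|\varphi(x+h)-\varphi(x)|^p\,dx$ is at
most $\int_{A+B_\delta}|h\cdot\nabla\varphi|^p\,dx$ if $|h|<\delta$, and at
most $2^p\|\varphi\|_{L^p}^p$ for every $h$. Polar coordinates and
\eqref{e:K} yield
\[
 \E_s(\varphi;A)\le K\delta^{p(1-s)}\int_{A+B_\delta}|\nabla\varphi|^p\,dx
 +C\,\frac{1-s}{s\,\delta^{sp}}\,\|\varphi\|_{L^p}^p.
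\]
Let $s\to1$ and then $\delta\to0$.
\end{proof}

\section{Exceptional sets and capacity}\label{s:lower}

\begin{lemma}[Lower bound off small sets]\label{l:bulk}
Let $A$ be a bounded open set, let $u_j\rightharpoonup u$ weakly in
$L^p(A)$, and assume $\sup_j\E_j(u_j;A)<\infty$. Then $u\in W^{1,p}(A)$,
and for any measurable sets $H_j\subset A$ with $|H_j|\to0$,
\[
 \liminf_j\E_j(u_j;A\setminus H_j,A)\ge K\int_A|\nabla u|^p\,dx.
\]
\end{lemma}

\begin{proof}
Fix an open set $A'\Subset A$ and $\delta\in(0,1)$ with
$A'+B_\delta\subset A$. On $(0,\delta)$ consider the measures
$d\nu_j:=p(1-s_j)t^{p(1-s_j)-1}\,dt$. Their masses $\delta^{p(1-s_j)}$ are
at most $1$ and tend to $1$, while $\int t\,d\nu_j\to0$. Define
\[
 G_j(x,\sigma):=\int_0^\delta\frac{u_j(x+t\sigma)-u_j(x)}{t}\,d\nu_j(t),
 \qquad(x,\sigma)\in A'\times\Sph.
\]
H\"older's inequality in $t$ and polar coordinates show that $G_j$ is
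defined a.e., and that
\begin{equation}\label{e:G}
 \int_F\int_{\Sph}|G_j|^p\,d\sigma\,dx\le p\,\E_j(u_j;F,A)
 \qquad\text{for measurable }F\subseteq A'.
\end{equation}
In particular $(G_j)$ is bounded in $L^p(A'\times\Sph)$. For
$\psi\in C_c^\infty(A')$ and $g\in C(\Sph)$, a translation in $x$ gives
\begin{align*}
 \int_{A'}\int_{\Sph}G_j\,\psi\,g\,d\sigma\,dx
 &=\int_A\int_{\Sph}u_j(x)g(\sigma)
   \int_0^\delta\frac{\psi(x-t\sigma)-\psi(x)}{t}\,d\nu_j\,d\sigma\,dx\\
 &\longrightarrow-\int_A\int_{\Sph}u(x)g(\sigma)\,
   \sigma\cdot\nabla\psi(x)\,d\sigma\,dx,
\end{align*}
because the innermost integral tends to $-\sigma\cdot\nabla\psi(x)$
uniformly. The choice $g(\sigma)=\sigma_k$ shows that
$\partial_ku\in L^p(A')$. The products $\psi g$ span a dense subspace of
$L^{p'}(A'\times\Sph)$, so $G_j\rightharpoonup\sigma\cdot\nabla u$ weakly
in $L^p(A'\times\Sph)$.

Since $|H_j|\to0$ and $p'<\infty$, we have $\chi_{H_j}\Psi\to0$ strongly
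for every $\Psi\in L^{p'}(A'\times\Sph)$. Hence also
$\chi_{A'\setminus H_j}G_j\rightharpoonup\sigma\cdot\nabla u$. By
\eqref{e:G}, weak lower semicontinuity of the norm, and \eqref{e:K},
\[
 \liminf_j\E_j(u_j;A\setminus H_j,A)
 \ge\frac1p\int_{A'}\int_{\Sph}|\sigma\cdot\nabla u|^p\,d\sigma\,dx
 =K\int_{A'}|\nabla u|^p\,dx.
\]
Finally let $A'$ increase to $A$.
\end{proof}

\begin{lemma}[The cost of one obstacle]\label{l:cap}
Let $L_j\to\infty$ and $0<c<K\capp(T)$. For all large $j$, every
$v\in L^p(B_{L_j})$ which vanishes a.e. on $T$ satisfies
\[
 \E_j(v;B_{L_j})\ge c\,|(v)_{B_{L_j}}|^p.
\]
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are $v_j$ vanishing a.e. on $T$ with
$(v_j)_{B_{L_j}}=1$ and $\E_j(v_j;B_{L_j})<c$. By \eqref{e:means},
\begin{equation}\label{e:decay}
 |(v_j)_{B_R}-1|^p\le Cc\,R^{p-n}\qquad\text{for }1\le R\le L_j.
\end{equation}
Together with \eqref{e:poincare}, this bounds $(v_j)$ in $L^p(B_R)$ for
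each $R$. Along a further subsequence, $v_j\rightharpoonup v$ in $L^p(B_R)$
for every $R$. Then $v=0$ a.e. on $T$, and $(v)_{B_R}\to1$ as $R\to\infty$
by \eqref{e:decay}. Lemma~\ref{l:bulk}, applied on each $B_R$ with
$H_j=\varnothing$, gives $K\int_{\Rn}|\nabla v|^p\,dx\le c$. Letting
$R\to\infty$ in \eqref{e:SP} and using Fatou's lemma, we find
$1-v\in L^{p^*}(\Rn)$. Thus $1-v$ is admissible in \eqref{e:cap}, and
$K\capp(T)\le c$, a contradiction.
\end{proof}

\section{Homogenization of aperiodic obstacles}\label{s:main}

Let $U$ be a bounded, connected Lipschitz open set. Let $\eps_j,\lambda_j$
be positive numbers with $\eps_j\to0$, and let $\Lambda_j\subset\Rn$ be the
sets of centres. We assume that, for some nonnegative $b\in L^\infty(U)$,
\begin{gather}
 |z-z'|\ge2\eps_j\qquad\text{for distinct }z,z'\in\Lambda_j,\label{H1}\\
 \eps_j^n\sum_{z\in\Lambda_j\cap U}f(z)\longrightarrow\int_Ufb\,dx
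 \qquad\text{for every }f\in C_c(U),\label{H2}\\
 \lambda_j^{n-s_jp}\eps_j^{-n}\longrightarrow\kappa\in[0,\infty).\label{H3}
\end{gather}
By \eqref{H3}, $(\lambda_j/\eps_j)^{n-s_jp}=O(\eps_j^{s_jp})$, so
$\lambda_j/\eps_j\to0$. For $u\in L^p(U)$ set
\[
 \F_j(u):=\begin{cases}
 \E_j(u;U)&\text{if }u=0\text{ a.e. on }U\cap(\Lambda_j+\lambda_jT),\\
 +\infty&\text{otherwise}.
 \end{cases}
\]

\begin{theorem}\label{t:main}
Under \eqref{H1}--\eqref{H3}, the functionals $\F_j$ $\Gamma$-converge in
$L^p(U)$ to
\[
 \F(u):=\begin{cases}
 \displaystyle K\int_U|\nabla u|^p\,dx+\kappa K\capp(T)\int_U|u|^pb\,dx
 &\text{if }u\in W^{1,p}(U),\\
 +\infty&\text{otherwise}.
 \end{cases}
\]
If $\kappa\int_Ub\,dx>0$, there is $j_0$ such that
$\bigcup_{j\ge j_0}\{\F_j\le t\}$ is relatively compact in $L^p(U)$ for
every $t<\infty$.
\end{theorem}

Before the proof, we recover the results of \cite{F26}. There
$T\Subset B_1$ is open and nonempty, and $\Lambda_j$ satisfies \eqref{H1}
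and $R_j:=\sup_{x\in\Rn}\operatorname{dist}(x,\Lambda_j)\le C\eps_j$.
Denoting by $\mathcal I_j$ the set of centres whose Voronoi cell lies in
$U$, it is further assumed that
\begin{equation}\label{e:Focardi}
 \eps_j^n\,\#\mathcal I_j\to\theta\in(0,\infty),\qquad
 \frac1{\#\mathcal I_j}\sum_{z\in\mathcal I_j}f(z)\to\int_Uf\beta\,dx
 \quad\text{for }f\in C_b(U),
\end{equation}
where $\beta\in L^\infty(U)$ is a positive probability density.

\begin{corollary}[{\cite[Theorems~5.1 and~5.5]{F26}}]\label{c:Focardi}
In this setting $\F_j$ $\Gamma$-converges to $\F$ with $b=\theta\beta$ and
\begin{enumerate}
\item $\kappa=1$, if $\lambda_j=\eps_j^{n/(n-s_jp)}$;
\item $\kappa=\exp(-np\ell/(n-p))$, if $\lambda_j=\eps_j^{n/(n-p)}$ and
$(1-s_j)|\log\eps_j|\to\ell\in[0,\infty]$, with $\kappa=0$ for
$\ell=\infty$.
\end{enumerate}
Equicoercivity holds in case \textup{(1)}, and in case \textup{(2)} when
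$\ell<\infty$.
\end{corollary}

\begin{proof}
The Voronoi cell of $z$ lies in $\overline{B_{R_j}(z)}$. So, for
$f\in C_c(U)$ and large $j$, every centre in $\operatorname{supp}f$ belongs
to $\mathcal I_j$, and \eqref{e:Focardi} gives \eqref{H2} with
$b=\theta\beta$. The quantity in \eqref{H3} equals $1$ in case (1) and
$\eps_j^{np(1-s_j)/(n-p)}$ in case (2).
\end{proof}

We turn to the proof of Theorem~\ref{t:main}. By \eqref{H1}, the balls
$D_z:=B_{\eps_j}(z)$, $z\in\Lambda_j$, are pairwise disjoint. Put
\[
 \Lambda_j^-:=\{z\in\Lambda_j:D_z\subset U\},\qquad
 \Lambda_j^+:=\{z\in\Lambda_j:D_z\cap U\ne\varnothing\}.
\]

\begin{lemma}\label{l:count}
We have $\#\Lambda_j^+\le C\eps_j^{-n}$ and
$\eps_j^n\,\#(\Lambda_j^+\setminus\Lambda_j^-)\to0$. If $u_j\to u$ in
$L^p(U)$, then
\begin{equation}\label{e:riemann}
 \eps_j^n\sum_{z\in\Lambda_j^-}|(u_j)_{D_z}|^p
 \longrightarrow\int_U|u|^pb\,dx.
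\end{equation}
\end{lemma}

\begin{proof}
The first two claims follow by comparing volumes. For the second, note that
the balls in question lie within distance $2\eps_j$ of the compact null set
$\partial U$.

Next, $N_j(v):=(\eps_j^n\sum_{z\in\Lambda_j^-}|(v)_{D_z}|^p)^{1/p}$ is a
seminorm, and Jensen's inequality gives
$|N_j(u_j)-N_j(v)|\le\omega_n^{-1/p}\|u_j-v\|_{L^p(U)}$. If $v\in C_c(U)$,
then $N_j(v)^p\to\int_U|v|^pb\,dx$ by uniform continuity and \eqref{H2}.
Let $j\to\infty$ and then $v\to u$ in $L^p(U)$.
\end{proof}

\begin{proposition}[Lower bound and compactness]\label{p:liminf}
If $u_j\to u$ in $L^p(U)$, then $\liminf_j\F_j(u_j)\ge\F(u)$. Moreover, the
last assertion of Theorem~\ref{t:main} holds.
\end{proposition}

\begin{proof}
The hypotheses pass to subsequences, so we may assume
$\sup_j\F_j(u_j)<\infty$. Set
\[
 r_j:=\sqrt{\lambda_j\eps_j},\qquad D_z':=B_{r_j}(z),\qquad
 H_j:=\bigcup_{z\in\Lambda_j^-}D_z'.
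\]
Then $r_j/\lambda_j\to\infty$ and $r_j/\eps_j\to0$, so
$|H_j|\le C(r_j/\eps_j)^n\to0$. For large $j$, the sets
$(U\setminus H_j)\times U$ and $D_z'\times D_z'$, $z\in\Lambda_j^-$, are
pairwise disjoint subsets of $U\times U$. Hence
\begin{equation}\label{e:split}
 \F_j(u_j)\ge\E_j(u_j;U\setminus H_j,U)
 +\sum_{z\in\Lambda_j^-}\E_j(u_j;D_z').
\end{equation}
By Lemma~\ref{l:bulk}, $u\in W^{1,p}(U)$ and the lower limit of the first
term is at least $K\int_U|\nabla u|^p\,dx$.

Fix $0<c<K\capp(T)$. Apply Lemma~\ref{l:cap}, with $L_j=r_j/\lambda_j$, to
the functions $u_j(z+\lambda_j\,\cdot\,)$. By \eqref{e:scaling}, for large
$j$,
\begin{equation}\label{e:cells}
 \sum_{z\in\Lambda_j^-}\E_j(u_j;D_z')
 \ge c\,\lambda_j^{n-s_jp}\sum_{z\in\Lambda_j^-}|(u_j)_{D_z'}|^p.
\end{equation}
We may replace the means on $D_z'$ by those on $D_z$, since
\eqref{e:means} gives
\[
 \lambda_j^{n-s_jp}\sum_{z\in\Lambda_j^-}|(u_j)_{D_z'}-(u_j)_{D_z}|^p
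 \le C\Bigl(\frac{\lambda_j}{r_j}\Bigr)^{n-s_jp}\E_j(u_j;U)
 \longrightarrow0.
\]
Indeed, by the triangle inequality in $\ell^p$, \eqref{H3} and
\eqref{e:riemann}, the right-hand side of \eqref{e:cells} tends to
$c\,\kappa\int_U|u|^pb\,dx$. Letting $c\uparrow K\capp(T)$, we obtain the
lower bound from \eqref{e:split}.

Now let $\kappa\int_Ub\,dx>0$. We claim that there are $j_0$ and $c_0>0$
such that $\F_j(v)\ge c_0\|v\|_{L^p(U)}^p$ for all $j\ge j_0$ and all $v$.
If not, along a subsequence there are $v_j$ with $\|v_j\|_{L^p(U)}=1$ and
$\F_j(v_j)\to0$. By Lemma~\ref{l:compact} and the lower bound just proved,
they have a cluster point $v$ with $\|v\|_{L^p(U)}=1$ and $\F(v)=0$. As $U$
is connected, $v$ is a nonzero constant. Since $\capp(T)>0$, this
contradicts $\F(v)=0$. The claim follows, and Lemma~\ref{l:compact} gives
the assertion once $j_0$ is so large that $s_j\ge1/2$ for $j\ge j_0$.
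\end{proof}

\begin{proposition}[Upper bound]\label{p:limsup}
For every $u\in L^p(U)$ there are $u_j\to u$ in $L^p(U)$ with
$\limsup_j\F_j(u_j)\le\F(u)$.
\end{proposition}

\begin{proof}
Suppose first that $u\in C_c^\infty(\Rn)$. Let $\varphi\in W^{1,p}(\Rn)$
satisfy $0\le\varphi\le1$, $\varphi=1$ a.e. on $T$, and $\varphi=0$ outside
some ball $B_M$. For $j$ so large that $\max\{M,1\}\lambda_j<\eps_j$, set
\[
 \varphi_z(x):=\varphi\Bigl(\frac{x-z}{\lambda_j}\Bigr),\qquad
 \Phi_j:=\sum_{z\in\Lambda_j^+}\varphi_z,\qquad u_j:=(1-\Phi_j)u.
\]
Each $\varphi_z$ vanishes outside $D_z$, so $0\le\Phi_j\le1$. Every
obstacle which meets $U$ has its centre in $\Lambda_j^+$, so $u_j$
satisfies the constraint. Moreover $u_j=u$ on $U\setminus H_j$, where
$H_j:=U\cap\{\Phi_j>0\}$ has measure at most $C(\lambda_j/\eps_j)^n\to0$.
Thus $u_j\to u$ in $L^p(U)$.

With $a_z:=\sup_{D_z}|u|$, we claim that for all $x,y$
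\begin{equation}\label{e:pointwise}
 |u_j(x)-u_j(y)|\le|u(x)-u(y)|
 +\Bigl(\sum_{z\in\Lambda_j^+}a_z^p\,
 |\varphi_z(x)-\varphi_z(y)|^p\Bigr)^{1/p}.
\end{equation}
By symmetry we may assume $\Phi_j(y)\ge\Phi_j(x)$. Write
\[
 u_j(x)-u_j(y)=(1-\Phi_j(x))(u(x)-u(y))+u(y)(\Phi_j(y)-\Phi_j(x)).
\]
If $\Phi_j(y)=0$, the last term vanishes. Otherwise $y\in D_z$ for some
$z\in\Lambda_j^+$. Then $|u(y)|\le a_z$ and
$0\le\Phi_j(y)-\Phi_j(x)\le\varphi_z(y)-\varphi_z(x)$, which proves the
claim.

On $(U\setminus H_j)\times(U\setminus H_j)$ the increments of $u_j$ and $u$
agree. On the rest of $U\times U$ we use \eqref{e:pointwise}, Minkowski's
inequality and \eqref{e:scaling}. This gives
\[
 \F_j(u_j)\le\E_j(u;U)+\biggl[\bigl(2\,\E_j(u;H_j,U)\bigr)^{1/p}
 +\Bigl(\E_j(\varphi;\Rn)\,\lambda_j^{n-s_jp}
 \sum_{z\in\Lambda_j^+}a_z^p\Bigr)^{1/p}\biggr]^p.
\]
Since $u$ is Lipschitz,
\[
 \E_j(u;H_j,U)\le C|H_j|(1-s_j)\int_0^{\operatorname{diam}U}
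 t^{p(1-s_j)-1}\,dt\le C|H_j|\longrightarrow0.
\]
The $a_z$ are bounded and $|a_z-|(u)_{D_z}||\le C\eps_j$. Hence
Lemma~\ref{l:count} and \eqref{H3} show that
$\lambda_j^{n-s_jp}\sum_{z\in\Lambda_j^+}a_z^p\to\kappa\int_U|u|^pb\,dx$.
Applying Lemma~\ref{l:upper} to $u$ and to $\varphi$, and recalling that
$|\partial U|=0$, we conclude that
\[
 \limsup_j\F_j(u_j)\le K\int_U|\nabla u|^p\,dx
 +\kappa K\int_{\Rn}|\nabla\varphi|^p\,dx\int_U|u|^pb\,dx.
\]
The infimum of the right-hand side over $\varphi$ is $\F(u)$. Finally, $\F$
is continuous on $W^{1,p}(U)$, where the restrictions of functions in
$C_c^\infty(\Rn)$ are dense. A diagonal argument therefore gives the
assertion for every $u\in W^{1,p}(U)$. For all other $u$ we have
$\F(u)=+\infty$.
\end{proof}

Propositions~\ref{p:liminf} and~\ref{p:limsup} together prove
Theorem~\ref{t:main}.

\appendix
\section{An elementary compactness result}

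The following form of the compactness theorem of
\cite{BBM,PoncePoincare} is a direct consequence of \eqref{e:poincare}.

\begin{lemma}\label{l:compact}
Let $U$ be a bounded Lipschitz open set and $M>0$. The functions $u$ such
that $\|u\|_{L^p(U)}\le M$ and $\E_s(u;U)\le M$ for some $s\in[1/2,1)$ form
a relatively compact subset of $L^p(U)$.
\end{lemma}

\begin{proof}
Suppose first that $U$ is the unit cube. Divide it into $k^n$ equal cubes,
and let $P_ku$ be the function equal on each of them to the mean of $u$
there. Summing \eqref{e:poincare} over these cubes gives
$\|u-P_ku\|_{L^p(U)}^p\le CMk^{-p/2}$. For fixed $k$, the functions $P_ku$
lie in a bounded subset of a finite-dimensional space. So the set is
totally bounded.

In general, $U$ is a finite union of bi-Lipschitz images of the open unit
cube. A bi-Lipschitz change of variables alters $\|\cdot\|_{L^p}$ and
$\E_s$ by factors bounded independently of $s$, so the first case applies
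on each of these sets.
\end{proof}

\section*{Use of artificial intelligence}
This note, including its proofs, was written by an AI system.

\end{document}
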